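\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp and two-sided Omega results for Riesz sums]{Sharp and two-sided Omega results for Riesz sums of a class of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Riesz sums of Dirichlet series that have a functional equation and nonnegative dual coefficients. If the Vorono\"i phase is not an odd multiple of $\pi/2$, the normalized error term attains, with a specified sign, the order of the sum of the $\log x$ largest Vorono\"i coefficients. This sharpens a theorem of Roy, Sahoo and Vatwani, and we construct a series in their class for which it is best possible. We then treat the opposite sign. In the Piltz divisor problem we improve Hafner's $\Omega_\pm$-bound throughout its range. For $\Delta_k(x)$, the exponent of $\log\log x$ rises from $\sim\frac12k\log k$ to $\sim\frac12k^2$, which is asymptotically the conjectured value. An unconditional inequality between the positive and negative extremes shows that the conjectured upper bounds in the divisor and circle problems force both signs to reach the full order. In the general class, however, the normalized error can be bounded on one side.
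\end{abstract}
\maketitle

\section{Introduction}

The error terms $\Delta(x)$ and $P(x)$ of the divisor and circle problems are governed, through Vorono\"i's formula, by series
\[
\sum_n c_n\cos(\gamma_nt+\beta),\qquad c_n\ge0.
\]
So are the errors in the Riesz means of many other arithmetic functions. In a range $t\le T$ one can align about $\log T$ of the terms. Soundararajan \cite{Sound} therefore proposed the sum of the $\log T$ largest $c_n$ as the ideal lower bound. Lamzouri \cite{Lam} proved this bound for $\Delta(x)$ and $-P(x)$, and Karak and Mahatab \cite{KM} extended it to most Piltz problems. For Riesz means in a general class $\mathcal C$, Roy, Sahoo and Vatwani \cite{RSV} obtained a bound that uses the coefficients in a single range $[Y,cY]$ and usually carries no sign.

Alignment produces values with the sign of $\cos\beta$, which we call the \emph{favoured} sign. One would most like to have the ideal bound with both signs, for the whole class. We prove it for the favoured sign, show that it is then optimal, and show that it is false for the other sign. For the classical series we obtain new bounds for that other sign. Throughout, $\log_j$ is the $j$-fold iterated logarithm.

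\begin{itemize}
\item \textbf{The Piltz Divisor Problem.} We improve the two-sided bounds of Hafner \cite{Haf82,Haf83}. For instance,
\[
\Delta_4(x)=\Omega_\pm\big((x\log x)^{3/8}(\log_2x)^{4.65}\big),
\]
where Hafner's exponent is $3.95\ldots$. For $k\equiv1\pmod4$, both signs of $\Delta_k(x)$ reach the conjectured exponent, up to $\epsilon$.
\item \textbf{The Circle and Ellipse Problems.} For every integral ellipse and $0\le\rho<1/2$ we obtain an $\Omega_-$-bound with no loss in $\log_3x$. If that bound gives the true order of the negative values, then the positive values are at least as large.
\item \textbf{The General Class.} We construct a series with the functional equation of the circle problem whose error term has maximal order exactly $(x\log x)^{1/4}$.
\end{itemize}

\section{Main results}

For $\rho\ge0$, the Riesz sum of $\phi(s)=\sum a_n\lambda_n^{-s}$ and its main term are
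\[
A^\rho(x)=\frac1{\Gamma(\rho+1)}\sideset{}{'}\sum_{\lambda_n\le x}a_n(x-\lambda_n)^\rho,\qquad
Q_\rho(x)=\frac1{2\pi i}\int_C\frac{\phi(s)\Gamma(s)x^{s+\rho}}{\Gamma(s+\rho+1)}\,ds .
\]
The prime halves a term with $\lambda_n=x$. In Section \ref{sec:classical} the contour $C$ surrounds the poles at $0$ and $1$. We write $f=\Omega_+(g)$ if $\limsup f/g>0$, $f=\Omega_-(g)$ if $\liminf f/g<0$, and $f=\Omega_\pm(g)$ if both hold.

\subsection{Application to Classical Problems}\label{sec:classical}
Let $\mathbb K$ be a number field of degree $m=r_1+2r_2$, and let $\Delta_{\mathbb K,k,\rho}=A^\rho-Q_\rho$ for $\phi=\zeta_{\mathbb K}^k$. Let $\delta_v$ be the density of the rational primes lying below exactly $v$ prime ideals of degree one. With $d=km$, put
\[
\theta=\frac{(d-1)(2\rho+1)}{2d},\quad \kappa=\frac{d-1-2\rho}{2d},\quad
\beta=\frac\pi4(kr_1-3-2\rho),\quad \Theta(s)=\sum_{v\ge1}\delta_v(kv)^s .
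\]
All our exponents are values of one function. Define
\begin{gather}
\kappa_0=\frac2{\pi d}\arcsin|\cos\beta|,\label{kappa0}\\
\tau(s)=(1-\kappa)(\Theta(1)-1)+\kappa\,\frac{\Theta(s)-\Theta(1)}{s-1},\qquad
\tau'=\tau\Big(\frac1{1-\kappa}\Big),\qquad \tau^*=\tau\Big(\frac{1-\kappa_0}{1-\kappa}\Big),\label{tau}\\
\Sigma(x)=(\log x)^\kappa(\log_2x)^{\tau'}.\label{Sigma}
\end{gather}
Thus $\tau'=(1-\kappa)\big(\Theta(\frac1{1-\kappa})-1\big)$ is the exponent of $\log_2x$ in \cite{RSV}.

\begin{theorem}\label{thm:piltz}
Let $d\ge2$ and $0\le\rho<(d-1)/2$.
\begin{enumerate}
\item[(i)] If $\cos\beta\ne0$ has sign $\sigma$, then $\sigma\Delta_{\mathbb K,k,\rho}(x)=\Omega_+(x^\theta\Sigma(x))$. If moreover $\sigma\Delta_{\mathbb K,k,\rho}(x)\le Cx^\theta\Sigma(x)$ for some $C$ and all large $x$, then $\Delta_{\mathbb K,k,\rho}(x)=\Omega_\pm(x^\theta\Sigma(x))$.
\item[(ii)] Suppose that $\rho<(d-3)/2$ if $kr_2$ is even, and $\rho<(d-2)/2$ if $kr_2$ is odd. Then for every $\epsilon>0$,
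\[
\Delta_{\mathbb K,k,\rho}(x)=\Omega_\pm\big(x^\theta(\log x)^\kappa(\log_2x)^{\tau^*-\epsilon}\big).
\]
\end{enumerate}
\end{theorem}

Next let $\mathcal Q$ be a primitive positive definite integral binary quadratic form, and let $P_\rho(x,\mathcal Q)=A^\rho(x)-Q_\rho(x)$ for its Epstein zeta function.

\begin{theorem}\label{thm:ellipse}
Let $0\le\rho<1/2$, and take
\[
\theta=\frac{1+2\rho}4,\qquad\kappa=\frac{1-2\rho}4,\qquad\tau'=\frac{3+2\rho}4\Big(2^{\frac{1-2\rho}{3+2\rho}}-1\Big).
\]
Then $P_\rho(x,\mathcal Q)=\Omega_-(x^\theta\Sigma(x))$. If moreover $P_\rho(x,\mathcal Q)\ge-Cx^\theta\Sigma(x)$ for some $C$ and all large $x$, then $P_\rho(x,\mathcal Q)=\Omega_\pm(x^\theta\Sigma(x))$.
\end{theorem}

\subsection{The General Framework}
We use the class $\mathcal C$ of \cite[Definition 2.6]{RSV}. Its members are pairs of nonzero series $\phi(s)=\sum a_n\lambda_n^{-s}$ and $\psi(s)=\sum b_n\mu_n^{-s}$ with finite abscissae of absolute convergence $\sigma_a,\sigma_b$. The sequences $\lambda_n,\mu_n$ are positive and increase to infinity, and
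\begin{equation}\label{FE}
Q^s\Gamma_*(s)\phi(s)=\omega Q^{\delta-s}\,\overline{\Gamma_*(\delta-\bar s)\psi(\delta-\bar s)},\qquad
\Gamma_*(s)=\prod_{i=1}^r\Gamma(\alpha_is+\beta_i).
\end{equation}
Here $Q,\delta,\alpha_i>0$, $\Re\beta_i\ge0$ and $|\omega|=1$. The two sides continue to a single function, holomorphic outside a compact set and subject to a Phragm\'en--Lindel\"of growth condition. In particular, $\phi$ grows polynomially in vertical strips. The hypotheses of \cite{RSV} are:
\begin{itemize}
\item[\bf H1)] $b_n\ge0$ for all $n$;
\item[\bf H2)] every $\beta_i$ is real;
\item[\bf H3)] $\sum_{\mu_n\le x}b_n\sim c_0x^{\sigma_b}(\log x)^{\ell-1}$ for some $c_0>0$ and real $\ell$.
\end{itemize}
We always assume H1 and H2. Our general theorem does not need H3. Put
\begin{gather*}
d=2\sum_i\alpha_i,\qquad \xi=\frac\delta2+\frac{2\rho+1}{2d},\qquad\theta=\delta+\rho-\xi,\qquad
c_n=b_n\mu_n^{-\xi},\qquad W(y)=\sum_{\mu_n\le y}c_n,\\
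\beta=-\pi\Big(\frac{d\delta}4+\frac\rho2+\frac34+\sum_i\big(\beta_i-\tfrac12\big)\Big).
\end{gather*}
The contour $C$ surrounds the singularities of $\phi(s)\Gamma(s)$ in a strip $\delta-a<\Re s<a$ containing the above compact set, where $a>\max(0,\sigma_a,\sigma_b,\xi)$. Enlarging $a$ changes $Q_\rho(x)$ by $o(x^\theta)$.

Write $e^{i\beta}=\sigma e^{i\vartheta}$ with $\sigma=\pm1$ and $|\vartheta|\le\pi/2$. If $\cos\beta=0$, either $\sigma$ may be used. With $\kappa_0$ as in \eqref{kappa0}, we have $d\kappa_0=1-2|\vartheta|/\pi$. Set
\[
\mathcal E(x)=\sigma x^{-\theta}\Re\big(\bar\omega(A^\rho(x)-Q_\rho(x))\big),\qquad
V_\pm(X)=\sup_{X^{1/6}\le x\le X}\max(0,\pm\mathcal E(x)).
\]

\begin{theorem}\label{thm:main}
Fix $\rho\ge0$ and $\eta>\kappa_0$. There is an $\epsilon_0>0$ such that the following bounds hold as $X\to\infty$, uniformly for $y\ge1$ and for sets $\mathcal M$ of at most $\log X$ indices $n$ with $\mu_n\le X^{\epsilon_0}$:
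\begin{align}
\sum_{n\in\mathcal M}c_n&\ll V_+(X)+o(1)\qquad\text{if }\cos\beta\ne0,\label{main1}\\
\sum_{n\in\mathcal M}c_n\min\big(1,(y/\mu_n)^\eta\big)&\ll V_-(X)+W(y)+o(1).\label{main2}
\end{align}
In particular, if $\cos\beta\neq0$ and $S(X)$ is the maximum of the left side of \eqref{main1} over such $\mathcal M$, then
\[
\sigma\Re\big(\bar\omega(A^\rho(x)-Q_\rho(x))\big)=\Omega_+\big(x^\theta S(x)\big).
\]
\end{theorem}

For example, suppose that $\mu_n\asymp n$ and $W(y)\asymp y^\kappa$ with $\kappa>\kappa_0$. Take $\eta<\kappa$, $\mathcal M=\{n\le\log X\}$, and $y$ a small multiple of $\log X$. Then \eqref{main2} gives
\begin{equation}\label{regular}
V_-(X)\gg(\log X)^\kappa .
\end{equation}

For ordinary Dirichlet series we can do better than \eqref{main2}. We use the following weak form of multiplicativity.
\begin{itemize}
\item[\bf H4)] There is a multiplicative function $f\ge0$ on the squarefree integers, taking finitely many values at the primes, such that:
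\begin{itemize}
\item[(a)] for each such value $v\neq0$, we have $\sum_{p\le z,\,f(p)=v}1/p=e_v\log_2z+O(1)$ with $e_v$ constant;
\item[(b)] uniformly for large $y$ and squarefree $q\le y^{1/2}$, there are $\gg y/\log y$ primes $p\le y$ with $b_{qp}\gg f(q)$;
\item[(c)] $\sum_{n\le y}b_n\ll y(\log y)^{\Theta(1)-1}$, where $\Theta(s)=\sum_ve_vv^s$.
\end{itemize}
\end{itemize}

\begin{theorem}\label{thm:arith}
Suppose that $\mu_n=n$, $\delta=1$, $d\ge2$ is an integer, and H4 holds. Let $0\le\rho<(d-1)/2$ and $\kappa=1-\xi$, and use the notation \eqref{tau} and \eqref{Sigma}. For all large $X$ the following hold.
\begin{enumerate}
\item[(i)] If $\cos\beta\ne0$, then $V_+(X)\gg\Sigma(X)$ and
\begin{equation}\label{trade}
V_+(X)^{1-\kappa}\,\big(1+V_-(X)\big)^{\kappa}\gg\Sigma(X).
\end{equation}
\item[(ii)] If $\kappa>\kappa_0$ and $\epsilon>0$ is fixed, then $V_-(X)\ge(\log X)^\kappa(\log_2X)^{\tau^*-\epsilon}$.
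\end{enumerate}
\end{theorem}

Our last theorem shows what cannot be deduced from H1--H3. It concerns the functional equation of the circle problem,
\begin{equation}\label{Hecke}
\pi^{-s}\Gamma(s)\phi(s)=\pi^{s-1}\Gamma(1-s)\psi(1-s),
\end{equation}
for which $\theta$ and $\kappa$ are as in Theorem \ref{thm:ellipse}.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] There is a pair in $\mathcal C$ satisfying \eqref{Hecke} and H1--H3, with $n\le\mu_n\le n+1$ and $b_n\asymp1$, such that for every $0\le\rho<1/2$,
\[
A^\rho(x)-Q_\rho(x)\ll x^\theta(\log x)^\kappa\asymp x^\theta S(x).
\]
\item[(ii)] For each $0<\rho<1/2$ there is a pair in $\mathcal C$ satisfying \eqref{Hecke} and H1--H3, with real $a_n$, $\mu_n\asymp n$ and $W(y)\asymp y^\kappa$, such that $A^\rho(x)-Q_\rho(x)\le Cx^\theta$ for some $C$ and all $x\ge1$.
\end{enumerate}
\end{theorem}

In part (ii) we have $\kappa_0-\kappa=\rho$. So \eqref{regular} can fail arbitrarily close to the threshold $\kappa=\kappa_0$.

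\section{Connections to earlier work}

\subsection{Comparison to known Omega results}
Theorem 2.7 of \cite{RSV} assumes H1--H3 and $\xi<\sigma_b$. It gives $\Omega(x^\theta g(x))$, with a sign when $\beta\in\pi\mathbb Z$. There $g(x)\ll\sum_{n\in\mathcal M}c_n$ for a set $\mathcal M$ allowed in Theorem \ref{thm:main}, so $g(x)\ll S(x)$. Hence for $\cos\beta\ne0$ our theorem contains theirs and determines the sign. It also removes the negative powers of $\log_3x$ from their applications. For $\rho=0$, the first assertion of Theorem \ref{thm:piltz}(i), which includes the circle problem, is due to Lamzouri \cite{Lam} and to Karak and Mahatab \cite{KM}. Their work followed that of Soundararajan \cite{Sound}, Sourmelidis \cite{Sour} and Mahatab \cite{Mah}.

None of those papers improves the two-sided bound of Hafner \cite{Haf82,Haf83}. It holds in exactly the range of Theorem \ref{thm:piltz}(ii), and reads
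\[
\Delta_{\mathbb K,k,\rho}(x)=\Omega_\pm\Big(x^\theta(\log x)^\kappa(\log_2x)^{\tau(1)}\exp\big(-c\sqrt{\log_3x}\big)\Big),
\]
where $\tau(1)$ is defined by continuity. Since $\Theta$ is strictly convex, $\tau(1)<\tau^*\le\tau'$, with $\tau^*=\tau'$ when $\cos\beta=0$. For $\mathbb K=\mathbb Q$ and $\rho=0$ the exponents, truncated to two decimals, are as follows.
\[
\begin{array}{l|cccc|c}
k&4&5&6&7&k\to\infty\\\hline
\text{Hafner, }\tau(1)&3.95&5.61&7.39&9.26&\sim\frac12k\log k\\
\text{Theorem \ref{thm:piltz}(ii), }\tau^*&4.65&8.17&10.72&13.30&\sim\frac12k^2\\
\text{expected, }\tau'&5.11&8.17&12.00&16.64&\sim\frac12k^2
\end{array}
\]

For the positive values of $P(x)$, Corr\'adi and K\'atai \cite{CK} gain the factor $\exp(c(\log_2x)^{1/4}(\log_3x)^{-3/4})$ over $x^{1/4}$. Here $\sigma=-1$, and \eqref{trade} becomes
\[
V_+(X)^3(1+V_-(X))\gg\log X\,(\log_2X)^{3(2^{1/3}-1)}.
\]
So any bound $P(x)\ge-x^{1/4}(\log x)^c$ with $c<1/3$ implies $P(x)=\Omega_+(x^{1/4}(\log x)^{1-3c})$. Likewise, the maximal orders of $|\Delta|$ and $|P|$ conjectured in \cite{Lam24}, if correct, are attained with both signs.

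\subsection{An overview of the methods}
The Gamma density as a one-sided kernel is Lamzouri's idea \cite{Lam}. The bound \eqref{main1} comes from his method, whose use in $\mathcal C$ is suggested at the end of \cite{RSV}. For \eqref{main2} we add a second Gamma kernel, which turns the high frequencies into the left half-plane. This is a resonance version of the way Szeg\H o and Walfisz \cite{SW} obtained both signs from the shape of the series near $t=0$.

Theorem \ref{thm:arith} rests on a dichotomy: a large set of frequencies either resonates as a whole, or contains $\gg\log X$ frequencies whose phases can be prescribed. Its proof adapts Pisier's random extraction of quasi-independent sets \cite{Pis}, together with Riesz products as used in the theory of Sidon sets. The construction for Theorem \ref{thm:sharp} is motivated by Fourier interpolation on dense sets of nodes \cite{RV,KNS}, and its probabilistic step is a Salem--Zygmund argument.

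\section{Preliminary Lemmas}

Enlarge $a$ so that $B:=d(a-\xi)\ge1$ and $a-\delta\notin\mathbb Z$. Put
\[
\mathfrak h=d\Big(Q\prod_i\alpha_i^{\alpha_i}\Big)^{-2/d},\qquad\gamma_n=\mathfrak h\mu_n^{1/d},
\]
so that $\sum c_n\gamma_n^{-B}<\infty$. Fix a smooth even probability density $\mathcal K$ supported in $[-1,1]$ whose transform $K(u)=\int\mathcal K(v)e^{iuv}dv$ is nonnegative. A convolution square will do. Then $K\le1$, $K$ decays rapidly, and $K\ge1/2$ on $[-1,1]$. For $U\ge1$ we define $F_U$ and note a bound for its coefficients:
\begin{equation}\label{FU}
F_U(t)=\sum_nc_nK(\gamma_n/U)\cos(\gamma_nt+\vartheta),\qquad \sum_nc_nK(\gamma_n/U)\ll U^B .
\end{equation}

\begin{lemma}\label{lem:vor}
There is a constant $C_0>0$ such that, for $t\ge2$ and $U\ge1$,
\[
\int\mathcal E\big((t+v/U)^d\big)\mathcal K(v)\,dv=C_0F_U(t)+O(U^Bt^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $\varphi(u)=U\mathcal K(U(u-t))$ and $\tilde\varphi(z)=\int\varphi(u)u^{-z}du$. Integration by parts gives $\tilde\varphi(z)\ll_jt^{-\Re z}(1+|z|/(Ut))^{-j}$ in vertical strips, for every $j$. Express $\int u^{-d\theta}A^\rho(u^d)\varphi(u)\,du$ by Mellin inversion on $\Re s=a$, and move the line to $\Re s=\delta-a$. Then replace $s$ by $\delta-s$ and apply \eqref{FE}. With $z=d(s-\xi)$, the result is
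\begin{equation}\label{mellin}
\bar\omega\int u^{-d\theta}(A^\rho-Q_\rho)(u^d)\varphi(u)\,du=\frac1{2\pi i}\int_{(a)}\psi(s)G(s)\tilde\varphi(z)\,ds,
\end{equation}
where
\[
G(s)=Q^{2s-\delta}\frac{\Gamma(\delta-s)\Gamma_*(s)}{\Gamma(\delta-s+\rho+1)\Gamma_*(\delta-s)}.
\]
For $s=a\pm iv$ and $v\to\infty$, Stirling's formula gives
\begin{align*}
G(s)&=\Big(Q\prod_i\alpha_i^{\alpha_i}\Big)^{2s-\delta}v^{z-1/2}e^{\mp i(dv+\beta+\pi/4)}(1+O(1/v)),\\
\Gamma(z)\cos(\pi z/2+\beta)&=\sqrt{\pi/2}\,(dv)^{z-1/2}e^{\mp i(dv+\beta+\pi/4)}(1+O(1/v)).
\end{align*}
Hence, on the whole line $\Re z=B$ and for some $C_0>0$,
\[
G(s)=dC_0\mathfrak h^{-z}\Gamma(z)\cos(\pi z/2+\beta)+O(|z|^{B-3/2}).
\]
The error contributes $\ll t^{-B}(Ut)^{B-1/2}$ to \eqref{mellin}. For the main term we use $\psi(s)\mathfrak h^{-z}=\sum c_n\gamma_n^{-z}$ and
\[
\frac1{2\pi i}\int_{(B)}\Gamma(z)\cos(\pi z/2+\beta)\gamma^{-z}\tilde\varphi(z)\,dz=\int\varphi(u)\cos(\gamma u+\beta)\,du=K(\gamma/U)\cos(\gamma t+\beta).
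\]
The first equality follows from the Mellin integral for $e^{-y}$ on letting $\arg y\to\pm\pi/2$. Taking real parts and multiplying by $\sigma$ finishes the proof.
\end{proof}

The next lemma is an elementary lower bound of the kind supplied by \cite{BR} in Lamzouri's work.

\begin{lemma}\label{lem:count}
Assume H4 and fix $s>0$. For large $Y$ there are $\gg Y(\log Y)^{\Theta(s)-1}$ squarefree integers $n=qp$ with
\[
n\le Yf(q)^s,\qquad b_n\gg f(q),\qquad f(q)=(\log Y)^{\Theta'(s)+o(1)},
\]
uniformly in $n$.
\end{lemma}

\begin{proof}
Let $z=Y^c$ with $c>0$ small and fixed. Form a random squarefree $q$ by including each prime $p\le z$ independently with probability $f(p)^s/(p+f(p)^s)$. By H4(a), a given product $q$ of such primes has probability $\asymp f(q)^sq^{-1}(\log Y)^{-\Theta(s)}$. The variable $\log f(q)$ has mean $\Theta'(s)\log_2Y+O(1)$ and variance $O(\log_2Y)$, while $\log q$ has mean $O(\log z)$.

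By the inequalities of Markov and Chebyshev, with probability at least $1/2$ we have both $q\le Y^{1/4}$ and $|\log f(q)-\Theta'(s)\log_2Y|\le(\log_2Y)^{2/3}$. These $q$ therefore satisfy $\sum f(q)^s/q\gg(\log Y)^{\Theta(s)}$. For each of them apply H4(b) with $y=Yf(q)^s/q$, and discard the primes $p\le q$. The products $qp$ are squarefree and distinct, and summing over $q$ gives the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{A key proposition}
Fix $0<\alpha\le1/10$ with $3\alpha\le d(\eta-\kappa_0)$. If $\cos\beta\ne0$, require also that $|\vartheta|+\pi\alpha/2<\pi/2$. Put
\[
L=\log X,\qquad T=X^{1/(3d)},\qquad M=\Big\lfloor\frac\alpha{16}\log T\Big\rfloor\asymp L,\qquad\epsilon_0=\frac\alpha{50B}.
\]
By Lemma \ref{lem:vor}, for $1\le U\le T^{\alpha/(16B)}$ we have
\begin{equation}\label{sandwich}
-V_-(X)-o(1)\le C_0F_U(t)\le V_+(X)+o(1)\qquad(2T^{1/2}\le t\le T^3/2).
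\end{equation}
Let $\nu$ be the Gamma distribution of shape $\alpha$ and scale $T$, so that
\[
d\nu=\frac{t^{\alpha-1}e^{-t/T}}{\Gamma(\alpha)T^\alpha}\,dt\quad(t>0),\qquad\hat\nu(u)=\int e^{iut}d\nu=(1-iTu)^{-\alpha}.
\]
A \emph{resonator} is a nonnegative function $R(t)=\sum_jr_j\cos(u_jt)$ with all $r_j\ge0$, with constant term at least $1$, and with $R(0)\le e^M$. For a resonator $R$ put
\[
Z=\int R\,d\nu,\qquad w_n=\frac1Z\int e^{i\gamma_nt}R(t)\,d\nu .
\]
The values of $\hat\nu$ lie in the convex sector $|\arg w|\le\pi\alpha/2$. Hence $Z\ge1$, and every $w_n$ lies in that sector. Also $|w_n|\le1$.

\begin{proposition}\label{prop:key}
Uniformly over all resonators and all $y\ge1$,
\begin{align}
\sum_{\mu_n\le X^{\epsilon_0}}c_n|w_n|&\ll V_+(X)+o(1)\qquad\text{if }\cos\beta\ne0,\label{key1}\\
\sum_{\mu_n\le X^{\epsilon_0}}c_n|w_n|\min\big(1,(y/\mu_n)^\eta\big)&\ll V_-(X)+W(y)+o(1).\label{key2}
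\end{align}
\end{proposition}

\begin{proof}
Take $U=T^{\alpha/(16B)}$. Then $K(\gamma_n/U)\ge1/2$ for $\mu_n\le X^{\epsilon_0}$, and $F_U\ll T^{\alpha/16}$ by \eqref{FU}. Let $t$ be random with law $Z^{-1}R\,d\nu$. Since $R\le T^{\alpha/16}$, the probability that $t\notin[3T^{1/2},T^2]$ is $O(T^{\alpha/16-\alpha/2})$. Thus \eqref{sandwich} gives
\[
C_0\sum_nc_nK(\gamma_n/U)\Re(e^{i\vartheta}w_n)=C_0\,\mathbb E F_U(t)\le V_+(X)+o(1).
\]
As $\Re(e^{i\vartheta}w_n)\ge|w_n|\cos(|\vartheta|+\pi\alpha/2)$, this proves \eqref{key1}.

For \eqref{key2}, suppose first that $\vartheta\ge0$. Put $\alpha'=d\kappa_0+3\alpha\le d\eta$, so that
\[
\vartheta+\pi\alpha'/2=\pi(1+3\alpha)/2 .
\]
Choose $C_1\ge1$ with $\alpha'\arctan C_1\ge\pi(\alpha'-\alpha)/2$, and set $h=\mathfrak hy^{1/d}/C_1\gg1$. Let $u$ be independent of $t$, with the Gamma distribution of shape $\alpha'$ and scale $1/h$. The probability that $u>T^{1/2}$ is $O(T^{-1/2})$. So \eqref{sandwich} gives
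\[
-V_-(X)-o(1)\le C_0\,\mathbb EF_U(t+u)=C_0\sum_nc_nK(\gamma_n/U)\Re\Big(e^{i\vartheta}w_n(1-i\gamma_n/h)^{-\alpha'}\Big).
\]
The terms with $\mu_n\le y$ contribute at most $C_0W(y)$. If $\mu_n>y$, then $\gamma_n/h>C_1$. The number in parentheses is then zero or has argument in $[\pi(1+\alpha)/2,\pi(1+4\alpha)/2]$, and its modulus is
\[
\gg|w_n|(y/\mu_n)^{\alpha'/d}\ge|w_n|(y/\mu_n)^\eta.
\]
Its real part is therefore at most $-c|w_n|(y/\mu_n)^\eta$ for a fixed $c>0$, and \eqref{key2} follows. If $\vartheta<0$, use $t-u$ in place of $t+u$.
\end{proof}

\subsection{Deducing Theorem \ref{thm:main} from Proposition \ref{prop:key}}\label{sec:deduce}
After splitting $\mathcal M$ into $O(1)$ parts, we may assume that $|\mathcal M|\le M$. Then $R(t)=\prod_{n\in\mathcal M}(1+\cos\gamma_nt)$ is a resonator. For $n\in\mathcal M$ let $R_n$ be the product with the $n$th factor omitted. Since $\Re\hat\nu\ge0$,
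\[
Z\big(\Re w_n-\tfrac12\big)=\frac12\int(\cos\gamma_nt+\cos2\gamma_nt)R_n(t)\,d\nu\ge0 .
\]
So $|w_n|\ge1/2$ on $\mathcal M$, and \eqref{main1} and \eqref{main2} follow. The last assertion of the theorem holds because $S$ is nondecreasing and eventually positive.\qed

\section{Ordinary Dirichlet Series: Proof of Theorem \ref{thm:arith}}

\subsection{Resonance or independence}
We keep the notation of the previous section.

\begin{proposition}\label{prop:dich}
Suppose that $\mu_n=n$ and that $d\ge2$ is an integer. Fix $A\ge1$, and let $\mathcal N$ be a set of squarefree integers $n\le L^A$ with $c_n\ge c_*$. For large $X$, at least one of the following holds:
\begin{enumerate}
\item[(a)] some resonator satisfies $\sum_{n\in\mathcal N}|w_n|\ge|\mathcal N|/100$;
\item[(b)] $1+V_-(X)\gg c_*L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (a) fails. By Section \ref{sec:deduce}, $r_0:=M/|\mathcal N|<1$.

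\emph{Step 1: there are few relations.} For $0\le r\le r_0$, the function $\exp(r\sum_{n\in\mathcal N}\cos\gamma_nt)$ is a resonator. Its mass $Z(r)$ satisfies $Z(0)=1$ and $Z'(r)/Z(r)=\sum_{n\in\mathcal N}\Re w_n<|\mathcal N|/100$. Hence $Z(r_0)\le e^{M/100}$.

For $\varepsilon\in\{0,\pm1\}^{\mathcal N}$, let $|\varepsilon|$ be the size of its support, and write $\varepsilon\cdot\gamma=\sum\varepsilon_n\gamma_n$. Call $\varepsilon$ a \emph{relation} if $|\varepsilon\cdot\gamma|\le M/T$. A relation has $\Re\hat\nu(\varepsilon\cdot\gamma)\gg1/M$, and $\Re\hat\nu\ge0$ everywhere. Therefore
\begin{equation}\label{few}
\sum_{\text{relations}}(r_0/2)^{|\varepsilon|}\ll M\int\prod_{n\in\mathcal N}(1+r_0\cos\gamma_nt)\,d\nu\le MZ(r_0)\le Me^{M/100}.
\end{equation}

\emph{Step 2: an independent subset.} Form $\mathcal A\subset\mathcal N$ by selecting each element independently with probability $r_0/(2e)$. With probability $1-o(1)$ we have $M/6\le|\mathcal A|\le M/5$. By \eqref{few}, the expected number of relations supported in $\mathcal A$ with $|\varepsilon|\ge M/20$ is $\ll Me^{M/100-M/20}=o(1)$. Fix a set $\mathcal A$ of the stated size that supports no such relation.

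Take a maximal family of nonzero vectors $\varepsilon$ with disjoint supports in $\mathcal A$ and $|\varepsilon\cdot\gamma|\le1/T$. Their sum is a relation, so their supports cover fewer than $M/20$ elements. Deleting these leaves a set $\mathcal D$ with $M/10\le|\mathcal D|\le M/5$ and
\begin{equation}\label{indep}
|\varepsilon\cdot\gamma|>1/T\qquad\text{for all nonzero }\varepsilon\in\{0,\pm1\}^{\mathcal D}.
\end{equation}

\emph{Step 3: a Riesz product.} Let $\nu_1$ be the Fej\'er probability measure with $\hat\nu_1(u)=\max(0,1-T|u|)$. For a small constant $0<r<1$ put
\[
\Pi(t)=\prod_{n\in\mathcal D}\big(1-r\cos(\gamma_n(T^2+t)+\vartheta)\big).
\]
By \eqref{indep}, $\Pi\,d\nu_1$ is a probability measure. For each positive integer $l$,
\begin{equation}\label{expand}
\int e^{i(\gamma_l(T^2+t)+\vartheta)}\Pi(t)\,d\nu_1=\sum_{\varepsilon\in\{0,\pm1\}^{\mathcal D}}(r/2)^{|\varepsilon|}\zeta_{l,\varepsilon}\,\hat\nu_1(\gamma_l-\varepsilon\cdot\gamma),\qquad|\zeta_{l,\varepsilon}|=1 .
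\end{equation}
If $l\in\mathcal D$, the $l$th unit vector contributes $-r/2$. We call this the diagonal term. Again by \eqref{indep},
\[
\sum_\varepsilon2^{-|\varepsilon|}\hat\nu_1(\gamma_l-\varepsilon\cdot\gamma)=\int e^{i\gamma_lt}\prod_{n\in\mathcal D}(1+\cos\gamma_nt)\,d\nu_1\le1 .
\]
So the terms of \eqref{expand} with $|\varepsilon|\ge j:=\lfloor\log L/(2\log d)\rfloor$ contribute at most $r^j$ in modulus.

Now let $U=L^A$, $\gamma_l\le U^3$ and $|\varepsilon|<j$. The $d$th roots of distinct $d$th-power-free integers are linearly independent over $\mathbb Q$ \cite{Bes}. Hence $l^{1/d}-\sum\varepsilon_nn^{1/d}$ vanishes only for the diagonal term. In every other case it is a nonzero algebraic integer of degree at most $d^j\le\sqrt L$, whose conjugates have modulus at most $L^{O(1)}$. Its norm is a nonzero integer, so
\[
|\gamma_l-\varepsilon\cdot\gamma|\ge\exp(-O(\sqrt L\log L))>1/T,
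\]
and the corresponding term of \eqref{expand} vanishes.

The terms of $F_U$ with $\gamma_l>U^3$ total $\ll\sum_{\gamma_l>U^3}c_l(U/\gamma_l)^{2B}\ll U^{-B}$. Choose the constant $r$ so small that $r^jU^B=o(1)$. Then
\[
\int F_U(T^2+t)\Pi(t)\,d\nu_1=-\frac r2\sum_{n\in\mathcal D}c_nK(\gamma_n/U)+o(1)\le-\frac{rc_*M}{40}+o(1).
\]
The range $|t|>T^2/2$ contributes $O(U^B2^M/T)=o(1)$ to the integral. On the remaining range \eqref{sandwich} applies, and (b) follows.
\end{proof}

\subsection{Proof of part (i)}
Write $\ell=\log L$, and recall that $\xi+\kappa=1$. For large $H$, apply Lemma \ref{lem:count} with $s=1/\xi$ and with $Y$ a large multiple of $H(\log H)^{1-\Theta(s)}$. This gives $H$ squarefree integers $n\le H^2$ with
\begin{equation}\label{top}
c_n\gg Y^{-\xi}\gg H^{-\xi}(\log H)^{\tau'}.
\end{equation}
Taking $H=\lfloor L\rfloor$ in \eqref{main1}, we get $V:=V_+(X)\gg\Sigma(X)$.

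If $V^\xi\ge L$, then \eqref{trade} is trivial. Otherwise take $H=\lceil(CV\ell^{-\tau'})^{1/\kappa}\rceil$ with $C$ a large constant. For large $X$ we have $\log H\asymp\ell$, with constants independent of $C$. Apply Proposition \ref{prop:dich} to the integers in \eqref{top}, with $c_*\asymp H^{-\xi}\ell^{\tau'}$. Alternative (a) and \eqref{key1} would give $V\gg c_*H\gg CV$, which is false for large $C$. Hence (b) holds, that is,
\[
1+V_-(X)\gg LH^{-\xi}\ell^{\tau'}\gg LV^{-\xi/\kappa}\ell^{\tau'/\kappa}.
\]
Raising this to the power $\kappa$ gives \eqref{trade}.

\subsection{Proof of part (ii)}
Fix $\eta\in(\kappa_0,\kappa)$, and put $s=(1-\eta)/\xi>1$. By continuity of $\tau$, it suffices to prove that $V_-(X)\ge V_0\ell^{-\epsilon}$, where $V_0=L^\kappa\ell^{\tau(s)}$. Write
\[
u=\Theta(1)-1,\qquad D=\frac{\Theta(s)-\Theta(1)}{s-1},\qquad\text{so that}\quad\tau(s)=\xi u+\kappa D,
\]
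and choose
\[
N=L\ell^{(\Theta'(s)-\tau(s))/\xi},\qquad y=L\ell^{D-u-\epsilon/\kappa}.
\]
Convexity gives $\Theta'(s)\ge D$, and hence $y\le N$. By H4(c) and partial summation,
\[
W(y)\ll y^\kappa\ell^{u}=V_0\ell^{-\epsilon}.
\]
Lemma \ref{lem:count} with $Y=N\ell^{-s\Theta'(s)}$ gives a set $\mathcal N$ of squarefree $n\le N\ell^{o(1)}$ with
\[
|\mathcal N|\gg N\ell^{\Theta(s)-1-s\Theta'(s)},\qquad c_n\ge c_*=N^{-\xi}\ell^{\Theta'(s)-o(1)}=V_0L^{-1}\ell^{-o(1)}.
\]
Since $s\xi=1-\eta$, we have $\Theta(s)-1-s\tau(s)+\eta(D-u)=(D-u)(s\xi-1+\eta)=0$. It follows that
\[
|\mathcal N|(y/N)^\eta\gg L\ell^{-\epsilon\eta/\kappa}.
\]
Apply Proposition \ref{prop:dich}. In case (b) we get $V_-(X)\ge V_0\ell^{-o(1)}$. In case (a), \eqref{key2} gives
\[
V_0\ell^{-\epsilon\eta/\kappa-o(1)}\ll V_-(X)+V_0\ell^{-\epsilon}.
\]
As $\eta<\kappa$, the required bound holds in both cases.\qed

\section{The Piltz and Ellipse Problems: Proofs of Theorems \ref{thm:piltz} and \ref{thm:ellipse}}

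For $\phi=\psi=\zeta_{\mathbb K}^k$ we have $\delta=\omega=1$ and $\Gamma_*(s)=\Gamma(s/2)^{kr_1}\Gamma(s)^{kr_2}$. This gives the values of $d,\theta,\kappa,\beta$ in Section \ref{sec:classical}. Take $f(q)=b_q$. Then $f(p)=kv$ when $p$ lies below exactly $v$ primes of degree one, so H4(a) and H4(b) follow from the Chebotarev density theorem. Since $\sum v\delta_v=1$, we have $\Theta(1)=k$, and H4(c) is the classical bound $\sum_{n\le y}b_n\ll y(\log y)^{k-1}$.

Theorem \ref{thm:arith}(i) now gives Theorem \ref{thm:piltz}(i). Indeed, the extra assumption there implies $V_+(X)\ll\Sigma(X)$, and then \eqref{trade} gives $V_-(X)\gg\Sigma(X)$.

Next, $2\beta/\pi=d\kappa-kr_2-1$, so $d\kappa_0$ is the distance from $d\kappa-kr_2$ to $2\mathbb Z$. Thus $\kappa>\kappa_0$ means $d\kappa>1$ when $kr_2$ is even, and $d\kappa>1/2$ when $kr_2$ is odd. This is the range in Theorem \ref{thm:piltz}(ii). In it, Theorem \ref{thm:arith}(ii) supplies the sign $-\sigma$. The sign $\sigma$ comes from part (i) if $\cos\beta\ne0$, and from the other choice of $\sigma$ if $\cos\beta=0$.

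Now let $\mathcal Q$ have discriminant $-D$, and let $b_n$ be the number of representations of $n$ by $\mathcal Q$. Then \eqref{FE} holds with $\phi=\psi$, $Q=\sqrt D/(2\pi)$, $\Gamma_*=\Gamma$ and $\delta=\omega=1$. So $d=2$, $\beta=-\pi(3+2\rho)/4$ and $\sigma=-1$. Put $f(p)=2$ if $(\frac{-D}p)=1$, and $f(p)=0$ otherwise. Then H4(a) and H4(c) hold with $\Theta(s)=2^{s-1}$.

If $f(q)>0$, the order of discriminant $-D$ has $f(q)$ invertible ideals of norm $q$, and some ideal class contains $\gg f(q)$ of them. Every class contains a prime ideal of norm $p$ for $\gg y/\log y$ primes $p\le y$. Choose this second class so that the products lie in the class of $\mathcal Q$. Then $b_{qp}\gg f(q)$, which is H4(b). Theorem \ref{thm:ellipse} follows from Theorem \ref{thm:arith}(i) as before.\qed

\section{Optimality in the Class: Proof of Theorem \ref{thm:sharp}}

\subsection{Constructing members of the class}
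Put $J(x,y)=J_0(2\pi\sqrt{xy})$ and $\hat f(y)=\pi\int_0^\infty f(x)J(x,y)\,dx$. This is the Fourier transform of radial functions on $\mathbb R^2$, written in terms of the squared radius. On radial Schwartz functions it is an involution, and $f(0)=\pi\int\hat f$.

A \emph{sampling rule} is an operator
\[
I\varphi(y)=\sum_{n\ge0}\Lambda_n(y)\varphi(\mu_n)\qquad(y\ge0)
\]
that fixes the functions $1$ and $y$. We require that $0=\mu_0<\mu_1<\cdots$, that $\mu_n\asymp n$, and that each $\Lambda_n$ is continuous, nonnegative and supported where $y-\mu_n=O(1)$.

\begin{proposition}\label{prop:real}
For every sampling rule there is a real function $h$ on $[0,\infty)$ with $|h|\le1/2$ and
\begin{equation}\label{hbound}
h(y)\ll_\epsilon y^{\epsilon-1/4},\qquad h'(y)\ll_\epsilon y^{\epsilon-3/4}\qquad(y\ge1,\ \epsilon>0)
\end{equation}
that has the following property. If $b_n=\pi\int(1+h)\Lambda_n$, then $\psi(s)=\sum_{n\ge1}b_n\mu_n^{-s}$ and some $\phi$ with real coefficients form a pair in $\mathcal C$ satisfying \eqref{Hecke} and H1--H3.
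\end{proposition}

\begin{proof}
Let $\lambda_j=\log(1+\epsilon_1j)$ for $j\ge0$, with $\epsilon_1>0$ small. Write $x^*=\lambda_j$ for $x\in(\lambda_{j-1},\lambda_j]$, so that $0\le x^*-x\le2\epsilon_1e^{-x}$. We seek functions $g,h$ with
\begin{equation}\label{system}
g(x)=\pi\int_0^\infty(1+h(y))\,(I-1)J(x,y)\,dy,\qquad h(y)=\pi\int_0^\infty g(x)\big(J(x^*,y)-J(x,y)\big)dx,
\end{equation}
where $I$ acts on the variable $y$. We have
\[
\partial_y^2J=\pi^2(x/y)J_2(2\pi\sqrt{xy})\ll x^2(1+xy)^{-5/4}\ll(1+x)^2(1+y)^{-5/4}.
\]
By Taylor's formula, the last bound also holds for $(I-1)J$. So the first integral in \eqref{system} is $\ll\|1+h\|_\infty(1+x)^2$.

For $i=0,1$ we have $\partial_y^iJ\ll x^{i/2-1/4}y^{-i/2-1/4}$ and $\partial_x\partial_y^iJ\ll1+y$. Taking a weighted geometric mean of the two resulting bounds, we get, for $0<\epsilon\le1/8$ and $y\ge1$,
\[
\partial_y^i\big(J(x^*,y)-J(x,y)\big)\ll(\epsilon_1e^{-x})^{\epsilon}(x^{-1/4}+x^{1/4})\,y^{2\epsilon-i/2-1/4}.
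\]
For $y\le1$ the left side is $\ll\epsilon_1e^{-x}$. So composing the two equations gives $h=\mathcal T(1+h)$, where $\mathcal T$ is a linear operator on real $L^\infty$ of norm $O(\epsilon_1^{1/8})$. For small $\epsilon_1$ this norm is at most $1/3$. There is then a solution with $|h|\le1/2$ and $g(x)\ll(1+x)^2$, and the last display gives \eqref{hbound}.

For Schwartz $f$, Fubini's theorem and \eqref{system} give
\begin{equation}\label{mean}
\pi\int(1+h)\hat f=f(0)+\pi\int g(x)\big(f(x^*)-f(x)\big)dx,
\end{equation}
and also $\pi\int(1+h)(I-1)\hat f=\pi\int gf$. Add these identities and put $a_j=\pi\int_{\lambda_{j-1}}^{\lambda_j}g$. We obtain
\begin{equation}\label{summation}
\sum_{n\ge0}b_n\hat f(\mu_n)=f(0)+\sum_{j\ge1}a_jf(\lambda_j).
\end{equation}
Here $\sum_{\lambda_j\le x}|a_j|\ll x^3$ for $x\ge1$, $b_n\ge0$, and $\sum_{\mu_n\le y}b_n=\pi\int_0^y(1+h)+O(1)\sim\pi y$. Taking $f(x)=e^{-\pi ux}$ gives the theta relation
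\[
1+\sum_{j\ge1}a_je^{-\pi u\lambda_j}=u^{-1}\sum_{n\ge0}b_ne^{-\pi\mu_n/u}.
\]
Riemann's argument now gives \eqref{Hecke} for $\phi(s)=\sum a_j\lambda_j^{-s}$. It also shows that $\pi^{-s}\Gamma(s)\phi(s)+1/s+b_0/(1-s)$ is entire and bounded in vertical strips.
\end{proof}

We next derive a formula for the Riesz sums of these pairs. Let $0\le\rho<1/2$ and $x=t^2\ge1$, so that $\xi=\frac34+\frac\rho2$ and $\vartheta=\frac\pi4-\frac{\pi\rho}2$. The function $f_x(x')=(x-x')_+^\rho/\Gamma(\rho+1)$ has transform
\begin{equation}\label{bessel}
\hat f_x(y)=\pi^{-\rho}(x/y)^{\frac{1+\rho}2}J_{1+\rho}(2\pi\sqrt{xy})
=-\frac{x^\theta y^{-\xi}}{\pi^{1+\rho}}\Big(\cos(2\pi t\sqrt y+\vartheta)+O\big((1+y)^{-1/2}\big)\Big),
\end{equation}
and $Q_\rho(x)=b_0\hat f_x(0)-f_x(0)$.

Fix a smooth compactly supported $\Phi$ equal to $1$ near $0$. Apply \eqref{summation} and \eqref{mean} to the function with transform $\Phi(y/R)\hat f_x(y)$. On $\mathbb R^2$ it is the convolution of $f_x$ with a radial Schwartz approximate identity. So it is $\ll_x(1+x')^{-5}$, and it tends to $f_x$ pointwise as $R\to\infty$, with the value $1/2$ at the jump if $\rho=0$. By dominated convergence,
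\begin{gather}
A^\rho(x)-Q_\rho(x)=\lim_{R\to\infty}\sum_{n\ge1}b_n\Phi(\mu_n/R)\hat f_x(\mu_n),\label{exact}\\
\lim_{R\to\infty}\pi\int_0^\infty(1+h(y))\Phi(y/R)\hat f_x(y)\,dy=f_x(0)+O(1)\ll x^\theta.\label{smooth}
\end{gather}
The $O(1)$ comes from the H\"older continuity of $f_x$ if $\rho>0$. If $\rho=0$, only one interval $(\lambda_{j-1},\lambda_j]$ contributes to the last integral in \eqref{mean}.

\subsection{Random nodes: proof of part (i)}
Let $\mu_n-n$, for $n\ge1$, be independent and uniform on $[0,1]$, and let $I$ be piecewise linear interpolation. Then $b_n^0:=\pi\int\Lambda_n=\frac\pi2(\mu_{n+1}-\mu_{n-1})$. Hence $b_n\asymp1$ and $S(x)\asymp(\log x)^\kappa$. Put
\[
Z_n(t)=b_n^0e^{2\pi it\sqrt{\mu_n}}-\pi\int_n^{n+1}e^{2\pi it\sqrt y}dy .
\]
These variables are bounded, have mean zero for $n\ge2$, and are independent within each residue class modulo $3$.

Consider an integer $N\ge1$, an interval of integers $\mathcal I\subset[1,2N]$, and $t\ge1$. By Hoeffding's inequality, the bound
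\begin{equation}\label{SZ}
\Big|\sum_{n\in\mathcal I}Z_n(t)\Big|\le C\sqrt{|\mathcal I|\log(2Nt)}
\end{equation}
fails with probability $O((2Nt)^{-cC^2})$, for large $C$ and an absolute $c>0$. For large $C$ these probabilities, summed over $N$, $\mathcal I$ and $t\in N^{-2}\mathbb Z$, total less than $1$. Also $Z_n'(t)\ll\sqrt n$. After increasing $C$, we may therefore fix nodes for which \eqref{SZ} holds for all $N$, $\mathcal I$ and $t\ge1$.

Subtract \eqref{smooth} from \eqref{exact} and insert \eqref{bessel}. The range $y\le1$ and the error in \eqref{bessel} contribute $O(x^\theta)$. By \eqref{hbound}, so does the error made in replacing the slowly varying factors by their values at $n$. Thus
\[
x^{-\theta}|A^\rho(x)-Q_\rho(x)|\ll1+\sup_{R\ge1}\Big|\sum_{n\ge1}(1+h(n))\Phi(n/R)n^{-\xi}Z_n(t)\Big|.
\]
Split the sum into dyadic blocks $N\le n<2N$. By \eqref{SZ} and partial summation, the part without $h$ is
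\[
\ll\sum_NN^{-\xi}\min\big(N,\sqrt{N\log(2Nt)}\big)\ll(\log2t)^{1-\xi}.
\]
For the part with $h$, cut each block into $O(\sqrt N)$ intervals of length $O(\sqrt N)$. On each of them, $h(y)\Phi(y/R)y^{-\xi}$ has supremum and variation $O(N^{\epsilon-1})$. So this part is
\[
\ll\sum_N\min\big(N^\epsilon,N^{\epsilon-1/4}\sqrt{\log(2Nt)}\big)\ll(\log2t)^{2\epsilon}.
\]
Since $1-\xi=\kappa$, the choice $\epsilon=\kappa/2$ proves part (i).

\subsection{Nested grids: proof of part (ii)}
We first find a smooth, nonincreasing, compactly supported function $v$ on $[0,\infty)$, equal to $1$ near $0$, such that
\begin{equation}\label{Psi}
\Psi(s):=\int_0^\infty v(u)u^{2\kappa-1}\cos(2\pi us+\vartheta)\,du\ge0\qquad\text{for all real }s.
\end{equation}
With $e^{-u}$ in place of $v(u)$, the integral is $\Gamma(2\kappa)\Re\big(e^{i\vartheta}(1-2\pi is)^{-2\kappa}\big)$. This is at least a positive multiple of $(1+|s|)^{-2\kappa}$, because $|\vartheta|+\pi\kappa=\pi/2-\pi\rho<\pi/2$.

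Now take $v(u)=\int_u^\infty p$, where $p$ is a smooth probability density with compact support in $(0,\infty)$. We have $\int_0^{u'}u^{2\kappa-1}e^{2\pi ius}du\ll(1+u')(1+|s|)^{-2\kappa}$. So replacing $e^{-u}$ by $v(u)$ changes the integral by
\[
\ll(1+|s|)^{-2\kappa}\int_0^\infty(1+u)|p(u)-e^{-u}|\,du .
\]
A choice of $p$ that makes the last integral small gives \eqref{Psi}.

Put $\chi(u)=v(u)-v(2u)$, $\chi_0=v$, and $\chi_j(u)=\chi(u/2^j)$ for $j\ge1$. These functions are nonnegative, and $\sum_j\chi_j=1$. Let $I_j$ be piecewise linear interpolation at the points $u^2$ with $u\in2^{-j}\mathbb Z$, and set
\[
I\varphi(y)=\sum_{j\ge0}\chi_j(\sqrt y)I_j\varphi(y).
\]
The $j$th summand uses $O(4^j)$ nodes with bounded gaps, and for large $j$ these nodes are $\asymp4^j$. So $I$ is a sampling rule. For $j\geq1$, the $j$th summand contributes $2\pi u2^{-j}\chi_j(u)+O(4^{-j})$ to $\pi\int\Lambda_n$ at the node $\mu_n=u^2$.

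The errors $O(4^{-j})$ contribute $O(x^\theta)$ to \eqref{exact}. So does the function $h$, since $\sum n^{\epsilon-1/4-\xi}$ converges when $\epsilon<\rho/2$. Hence
\begin{equation}\label{grid}
\frac{A^\rho(x)-Q_\rho(x)}{x^\theta}=-\frac2{\pi^{\rho}}\lim_{R\to\infty}\sum_{j\ge1}2^{-j}\!\!\sum_{0<u\in2^{-j}\mathbb Z}\!\!\Phi(u^2/R)\chi_j(u)u^{2\kappa-1}\cos(2\pi ut+\vartheta)+O(1).
\end{equation}
By Poisson summation, the $j$th term equals $4^{j\kappa}\sum_{l\in\mathbb Z}\Psi_{j,R}(2^j(t-2^jl))$, where
\[
\Psi_{j,R}(s)=\int_0^\infty\Phi(4^ju^2/R)\chi(u)u^{2\kappa-1}\cos(2\pi us+\vartheta)\,du\ll(1+|s|)^{-2},
\]
uniformly in $j$ and $R$.

Write $t=n+s$ with $n\ge1$ an integer and $|s|\le1/2$, and let $2^{j_0}$ be the exact power of $2$ dividing $n$. The pairs $(j,l)$ with $2^jl\ne n$ contribute $\ll\sum_j4^{j(\kappa-1)}\ll1$. The remaining pairs have $1\le j\le j_0$. For these $j$ and large $R$ we have $\Psi_{j,R}(s')=\Psi(s')-4^{-\kappa}\Psi(s'/2)$, so their sum telescopes to
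\[
4^{j_0\kappa}\Psi(2^{j_0}s)-\Psi(s).
\]
By \eqref{Psi}, this is at least $-\sup\Psi$. Therefore \eqref{grid} is bounded above. Finally, $W(y)\asymp y^\kappa$ follows from $\sum_{\mu_n\le y}b_n\sim\pi y$.\qed

\section{Concluding remarks}

For the classical series, the unconditional bound $\Omega_\pm(x^\theta\Sigma(x))$ remains open. When $\cos\beta\neq0$, \eqref{trade} shows that it can fail only if $V_+(X)/\Sigma(X)\to\infty$. We have not improved the unconditional $\Omega_+$-bound of \cite{CK} for $P(x)$, which lies on the threshold $\kappa=\kappa_0$. When $\cos\beta=0$, our gain is the determination of both signs, and the unsigned bounds of \cite{RSV,KM} remain slightly larger than ours.

The series in Theorem \ref{thm:sharp} are general Dirichlet series whose frequencies $\lambda_j$ grow logarithmically, and they give no upper bound for $P(x)$ itself. They show that a bound beyond $S(x)$, or a two-sided bound below the threshold, needs more than the functional equation and H1--H3.

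\begin{thebibliography}{99}
\bibitem{BR} R. Balasubramanian and K. Ramachandra, On the number of integers $n$ such that $nd(n)\le x$, \emph{Acta Arith.} 49 (1988), 313--322.
\bibitem{Bes} A. S. Besicovitch, On the linear independence of fractional powers of integers, \emph{J. London Math. Soc.} 15 (1940), 3--6.
\bibitem{CK} K. Corr\'adi and I. K\'atai, A comment on K. S. Gangadharan's paper ``Two classical lattice point problems'', \emph{Magyar Tud. Akad. Mat. Fiz. Oszt. K\"ozl.} 17 (1967), 89--97.
\bibitem{Haf82} J. L. Hafner, On the average order of a class of arithmetical functions, \emph{J. Number Theory} 15 (1982), 36--76.
\bibitem{Haf83} J. L. Hafner, The distribution and average order of the coefficients of Dedekind $\zeta$ functions, \emph{J. Number Theory} 17 (1983), 183--190.
\bibitem{KM} N. Karak and K. Mahatab, Omega bounds for the Piltz divisor problem, arXiv:2609.33820.
\bibitem{KNS} A. Kulikov, F. Nazarov and M. Sodin, Fourier uniqueness and non-uniqueness pairs, arXiv:2306.14013.
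\bibitem{Lam24} Y. Lamzouri, On the distribution of the error terms in the divisor and circle problems, arXiv:2410.03652.
\bibitem{Lam} Y. Lamzouri, Sharp omega results for the divisor and circle problems, arXiv:2605.21476.
\bibitem{Mah} K. Mahatab, Omega results for the divisor and circle problems using the resonance method, arXiv:2504.17032.
\bibitem{Pis} G. Pisier, Arithmetic characterizations of Sidon sets, \emph{Bull. Amer. Math. Soc.} 8 (1983), 87--89.
\bibitem{RV} D. Radchenko and M. Viazovska, Fourier interpolation on the real line, \emph{Publ. Math. IH\'ES} 129 (2019), 51--81.
\bibitem{RSV} A. Roy, J. Sahoo and A. Vatwani, Improved Omega results for Riesz sums of a class of $L$-functions, arXiv:2611.28981.
\bibitem{Sound} K. Soundararajan, Omega results for the divisor and circle problems, \emph{Int. Math. Res. Not.} (2003), 1987--1998.
\bibitem{Sour} A. Sourmelidis, An additive application of the resonance method, \emph{Mathematika} 72 (2026), e70106.
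\bibitem{SW} G. Szeg\H o and A. Walfisz, \"Uber das Piltzsche Teilerproblem in algebraischen Zahlk\"orpern I, II, \emph{Math. Z.} 26 (1927), 138--156 and 467--486.
\end{thebibliography}
\end{document}
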